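\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\red}{/\!/}
\DeclareMathOperator{\tr}{tr}

\title{The Cohomology Ring of Weight Varieties by Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goldin's presentation of the cohomology ring of the
symplectic reduction of a flag variety or Grassmannian by the maximal torus of
$SU(n)$. The relations are read off from the excision sequence for Chow groups.
Neither Kirwan's theorems nor the Tolman--Weitsman theorem is used. The argument
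applies to all coadjoint orbits of $SU(n)$ at once, with integer coefficients.
\end{abstract}

\section{Introduction}

Let $\fa=\{\xi\in\R^n:\sum\xi_i=0\}$, regarded also as a space of diagonal
matrices. For $\lambda\in\fa$ with $\lambda_1\ge\dots\ge\lambda_n$, the Hermitian
matrices with spectrum $\lambda$ form a coadjoint orbit $\cO_\lambda$ of $SU(n)$.
The diagonal torus $T\subset SU(n)$ acts by conjugation, with moment map
$\phi:\cO_\lambda\to\fa$, $\phi(M)=(M_{11},\dots,M_{nn})$. Throughout,
$\mu\in\fa$ is a regular value of $\phi$. The reduction
$$
\cO_\lambda\red T(\mu)=\phi^{-1}(\mu)/T
$$
is called a \emph{weight variety}, following Knutson \cite{Kn}. Goldin \cite{Go}
computed its cohomology ring when $\cO_\lambda$ is a complete flag variety or a
Grassmannian.

To state her results we need some notation. In the polynomial ring
$\Z[x,u]=\Z[x_1,\dots,x_n,u_1,\dots,u_n]$, with all variables of degree $2$, put
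$$
\Delta(x,u_\tau)=\prod_{i<j}(x_i-u_{\tau(j)}),\qquad \tau\in S_n .
$$
Let $S_n$ permute the $x$ variables, and let $s_i$ be the transposition of $i$ and
$i+1$. The \emph{divided difference operators} are
$\partial_i f=(f-s_if)/(x_i-x_{i+1})$ and
$\partial_v=\partial_{i_1}\cdots\partial_{i_l}$, where $v=s_{i_1}\cdots s_{i_l}$ is
any reduced word. Write $\sigma_1,\dots,\sigma_n$ for the elementary symmetric
polynomials. Finally, set
$$
d_k(v,\tau)=\sum_{i=k+1}^n\big(\lambda_{v(i)}-\mu_{\tau(i)}\big),
$$
and call $(v,\tau)\in S_n\times S_n$ \emph{unstable} if $d_k(v,\tau)<0$ for some
$k=1,\dots,n-1$.

\begin{theorem}[Goldin]\label{th:generic}
If $\lambda_1>\dots>\lambda_n$, then
$$
H^*(\cO_\lambda\red T(\mu);\Q)\cong
\frac{\Q[x,u]}{\big(\sigma_i(x)-\sigma_i(u),\ \sum_i u_i,\
\partial_v\Delta(x,u_\tau)\big)},
$$
where $(v,\tau)$ runs over the unstable pairs.
\end{theorem}

\begin{theorem}[Goldin]\label{th:grass}
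If $\lambda_1=\dots=\lambda_m>\lambda_{m+1}=\dots=\lambda_n$, so that
$\cO_\lambda\cong Gr(m,n)$, then
$$
H^*(\cO_\lambda\red T(\mu);\Q)\cong
\frac{\Q[x,u]^{S_m\times S_{n-m}}}{\big(\sigma_i(x)-\sigma_i(u),\ \sum_i u_i,\
\partial_v\Delta(x,u_\tau)\big)},
$$
where $(v,\tau)$ runs over the unstable pairs for which
$\partial_v\Delta(x,u_\tau)$ is invariant under $S_m\times S_{n-m}$.
\end{theorem}

In \cite{Go} the rings are written over $\C$, which is an extension of scalars.
We obtain both theorems from the following one by a linear change of variables.
Let $W_\lambda\subset S_n$ be the stabilizer of $\lambda$.

\begin{theorem}\label{th:integral}
For every $\lambda$ and every regular value $\mu$,
$$
H^*(\cO_\lambda\red T(\mu);\Z)\cong
\frac{\Z[x,u]^{W_\lambda}}{\big(\sigma_i(x)-\sigma_i(u),\ u_n,\
\partial_v\Delta(x,u_\tau)\big)},
$$
where $(v,\tau)$ runs over the unstable pairs for which
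$\partial_v\Delta(x,u_\tau)$ is $W_\lambda$-invariant.
\end{theorem}

Goldin's proof rests on three general theorems: Kirwan's surjectivity theorem
\cite{Ki}, the injectivity of restriction to the fixed points, and the description
of the kernel of the Kirwan map by Tolman and Weitsman \cite{TW}. The first and
third come from Morse theory for the degenerate function $\|\phi-\mu\|^2$. One must
then match the Tolman--Weitsman kernel with the ideal above, by studying supports
of Schubert classes in the Bruhat order. Goldin and Mare \cite{GM} shortened this
last step and extended it to other Lie types, keeping the same three inputs.

The proof here needs none of the three, and has no matching step. It consists of
the following observations.
\begin{enumerate}
\item Each pair $(v,\tau)$ indexes a permuted Schubert cell. Delete the unstable
cells from the flag variety and divide by the complex torus. The result $N$ is the
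weight variety, as one sees by minimizing an explicit convex function.
\item In the equivariant Chow ring, deleting these cells amounts to setting the
classes of their closures equal to zero. So the ring in Theorem~\ref{th:integral}
is the Chow ring of $N$.
\item Excision also shows that the class of the diagonal in $N\times N$ is a sum
of products. This forces the Chow ring of $N$ to equal its cohomology ring.
\end{enumerate}
Beyond foundational facts on varieties and their Chow groups, we quote only the
Bruhat decomposition and the Chow ring of a flag bundle.

The individual techniques are known. The convex function is that of Kempf and Ness
\cite{KN}; see also \cite{At,Ki}. For unstable loci described by Schubert cells,
see \cite{BS,ST}. Chow rings of quotients are computed by excision in
\cite{ES1,EG}. The argument with the diagonal is due to Ellingsrud and Str\o mme
\cite{ES2}, and was applied to quiver moduli by King and Walter \cite{KW}. The idea
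of decomposing the diagonal by a K\"unneth property that passes to open subsets
appears in \cite{To,CL}. We note also that \cite{TW} contains an integral version
of the kernel theorem for quasi-free actions. What this article adds is that these
elementary arguments, combined, yield Goldin's generators and relations directly.

\section{The Equivariant Chow Ring of Flag Manifolds and Grassmannians}

Let $J=\{j:\lambda_j>\lambda_{j+1}\}$, and let $X$ be the variety of flags
$F=(F_j)_{j\in J}$ in $\C^n$, with $\dim F_j=j$. Write $Fl$ for the variety of
complete flags. We use the complex torus
$$
\T=\{\operatorname{diag}(t_1,\dots,t_{n-1},1):t_i\in\C^*\}.
$$
Scalars act trivially on $X$, so $\T$ and $T\exp(\fa)$ induce the same group of
transformations of $X$.

\subsection{A Presentation of $A_\T^*(X)$}

Let $G=(\C^*)^r$ act on a variety $Y$, possibly reducible. The equivariant Chow
groups $A_*^G(Y)$ are, in each degree, the ordinary Chow groups of
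$Y\times_G(\C^q\setminus 0)^r$ for large $q$ \cite{EG}. They form a module over
$A_G^*(pt)$, the symmetric algebra of the character lattice. For smooth $Y$ they
form a ring $A_G^*(Y)$, graded by codimension. We use three properties, which come
directly from their ordinary counterparts
\cite[Propositions 1.8 and 1.9, Theorem 3.3]{Fu}.
\begin{itemize}
\item[(A1)] (Excision.) If $Y'\subset Y$ is closed and invariant, then the sequence
$A_*^G(Y')\to A_*^G(Y)\to A_*^G(Y\setminus Y')\to0$ is exact.
\item[(A2)] If $Y$ is a representation of $G$, then $[Y]$ generates $A_*^G(Y)$ over
$A_G^*(pt)$.
\item[(A3)] If $Y\to N$ is a principal $G$-bundle of smooth varieties, then pullback
is an isomorphism $A^*(N)\cong A_G^*(Y)$.
\end{itemize}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. On $Fl$ we have the equivariant
Chern classes $x_i=c_1(F_i/F_{i-1})$ and $u_i=c_1(\C e_i)$, with $u_n=0$.
Grothendieck's formula for the Chow ring of a flag bundle
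\cite[Th\'eor\`eme 1]{Gr} reads
\begin{equation}\label{eq:borel}
A_\T^*(X)=\Z[x,u]^{W_\lambda}\big/\big(\sigma_i(x)-\sigma_i(u),\ u_n\big),
\end{equation}
and pullback embeds this ring in $A_\T^*(Fl)$.

\subsection{Divided Difference Operators and Permuted Schubert Cells}

Let $B$ be the group of invertible upper triangular matrices and $E$ the standard
flag, $E_j=\langle e_1,\dots,e_j\rangle$. Permutations act by $we_i=e_{w(i)}$.
The \emph{permuted Schubert cells} are
$$
C(v,\tau)=\tau Bv^{-1}E\subset X .
$$
For fixed $\tau$, both $C(v,\tau)$ and $d_k(v,\tau)$ depend only on the coset
$W_\lambda v$. By the Bruhat decomposition, the cells of the different cosets
partition $X$. Each is equivariantly isomorphic to a representation of $\T$, and its
boundary is a union of cells of smaller dimension.

\begin{lemma}\label{le:cells}
Fix $\tau$. If a closed set $Y\subset X$ is a union of cells $C(v,\tau)$, then the
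classes of their closures generate $A_*^\T(Y)$ over $A_\T^*(pt)$. Moreover,
$A^*_{\T\times\T}(X\times X)$ is spanned by exterior products $a\times b$ with
$a,b\in A_\T^*(X)$.
\end{lemma}

\begin{proof}
A cell of largest dimension is open in $Y$. Remove it and use (A1), (A2) and
induction. For the second claim, do the same with the products of cells in
$X\times X$, and note that
$A^*_{\T\times\T}(pt)=A^*_\T(pt)\otimes A^*_\T(pt)$.
\end{proof}

The next lemma is classical \cite{BGG,De,Fu2}. We include its proof to fix the
conventions.

\begin{lemma}\label{le:schubert}
The polynomial $\partial_v\Delta(x,u_\tau)$ is $W_\lambda$-invariant if and only if
$v$ is the longest element of $W_\lambda v$. In that case it represents
$\pm[\overline{C(v,\tau)}]\in A_\T^*(X)$.
\end{lemma}

\begin{proof}
Suppose first that $X=Fl$. On the locus where $F_j=\tau E_j$ for all $j<i$, the
natural map $F_i/F_{i-1}\to\C^n/\tau E_i$ vanishes transversally, exactly where
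$F_i=\tau E_i$. It is a section of a bundle with top Chern class
$\prod_{j>i}(u_{\tau(j)}-x_i)$. Multiplying over $i$, we find that the point
$C(\mathrm{id},\tau)$ has class $\pm\Delta(x,u_\tau)$.

Let $\pi$ be the $\mathbb P^1$-bundle that forgets $F_i$. Then
$\pi^*\pi_*=-\partial_i$, since both sides are linear over the $s_i$-invariant
polynomials and send $1\mapsto0$, $x_i\mapsto-1$. If $s_iv$ is longer than $v$, then
$\pi$ embeds $C(v,\tau)$, and $C(s_iv,\tau)$ is dense in $\pi^{-1}\pi(C(v,\tau))$.
Hence $[\overline{C(s_iv,\tau)}]=-\partial_i[\overline{C(v,\tau)}]$, and the formula
for $Fl$ follows by induction on length.

For general $X$, the preimage of $\overline{C(v,\tau)}$ in $Fl$ is the closure of the
cell indexed by the longest element of $W_\lambda v$. This gives the formula for
$X$. Finally, $s_i$ fixes $\partial_v\Delta$ exactly when
$\partial_i\partial_v\Delta=0$. This holds if $s_iv$ is shorter than $v$, because
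$\partial_i^2=0$. It fails otherwise, because $\partial_{s_iv}\Delta$ represents, up
to sign, the nonzero class of a subvariety of $Fl$. Applying this to all
$s_i\in W_\lambda$ proves the first claim.
\end{proof}

\section{The Symplectic Picture}

Put $c_j=\lambda_j-\lambda_{j+1}$, and let $P_j$ be the orthogonal projection onto
$F_j$. We identify $X$ with $\cO_\lambda$, $T$-equivariantly, by
$$
F\longmapsto M_F=\lambda_n\mathrm{Id}+\sum_{j\in J}c_jP_j .
$$
Let $Z=\phi^{-1}(\mu)$ and $U=\T\cdot Z$. In this section we show that $U$ is the
complement of the unstable cells, and that $U/\T=Z/T$.

For $I\subset\{1,\dots,n\}$ of size $j\in J$, let $p_I=p_I(F)$ be the Pl\"ucker
coordinates of $F_j$, scaled so that $\sum_{|I|=j}|p_I|^2=1$. Write
$\xi_I=\sum_{i\in I}\xi_i$ and define $f_F:\fa\to\R$ by
$$
f_F(\xi)=\sum_{j\in J}\frac{c_j}{2}\log\Big(\sum_{|I|=j}|p_I|^2e^{2\xi_I}\Big)
-\langle\mu,\xi\rangle .
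$$
This function depends only on the $T$-orbit of $F$, and
$f_F(\xi+\eta)=f_F(\xi)+f_{e^\xi F}(\eta)$. The $j$th summand is
$c_j\log\|e^\xi y_1\wedge\dots\wedge e^\xi y_j\|$ for an orthonormal basis
$y_1,\dots,y_j$ of $F_j$. Its derivative at $0$ in the direction $\eta$ is therefore
$c_j\sum_a\langle\eta y_a,y_a\rangle=c_j\tr(\eta P_j)$. It follows that
\begin{equation}\label{eq:grad}
\nabla f_F(\xi)=\phi(e^\xi F)-\mu .
\end{equation}
Let $V_F$ be the set of flags $F'$ such that $p_I(F')\ne0$ whenever $p_I(F)\ne0$.
It is a $\T$-invariant Zariski open neighborhood of $F$. Comparing the sums term by
term gives
\begin{equation}\label{eq:compare}
f_{F'}\ge f_F-\text{constant}\qquad\text{for each }F'\in V_F .
\end{equation}

\begin{lemma}\label{le:regular}
If $F\in Z$, then $F$ has trivial stabilizer in $\T$, the Hessian of $f_F$ is
everywhere positive definite, and $f_F(\xi)\to+\infty$ as $\|\xi\|\to\infty$.
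\end{lemma}

\begin{proof}
Suppose that $\eta\in\fa$ preserves every $F_j$. Being Hermitian, it commutes with
$M_F$. Thus $\langle d\phi([K,M_F]),\eta\rangle=\tr(K[M_F,\eta])=0$ for all
$K\in\mathfrak{su}(n)$. Since $\mu$ is a regular value, $\eta=0$.

If $t\in\T$ fixes $F$, then the projections onto its eigenspaces preserve every
$F_j$, as they are polynomials in $t$. Their traceless parts lie in $\fa$ and so
vanish. Hence $t$ is scalar, and $t=1$.

The second derivative of $f_F$ at $\xi$ in the direction $\eta$ is
$2\sum_jc_j\operatorname{Var}_j$, where $\operatorname{Var}_j$ is the variance of the
numbers $\eta_I$, $|I|=j$, with weights proportional to $|p_I|^2e^{2\xi_I}$. If it
vanishes, then $\exp(\R\eta)$ only rescales the Pl\"ucker vector of each $F_j$. So
$\eta$ preserves every $F_j$, and $\eta=0$. Finally, $f_F$ is strictly convex and has
a critical point at $0$ by \eqref{eq:grad}, so it tends to $+\infty$.
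\end{proof}

\begin{lemma}\label{le:bounded}
We have $U=\bigcup_{z\in Z}V_z=\{F: f_F\text{ is bounded below}\}$.
\end{lemma}

\begin{proof}
By invariance of the $V_z$, we have $U\subset\bigcup V_z$. If $F\in V_z$ with
$z\in Z$, then $f_F$ tends to $+\infty$ by \eqref{eq:compare} and
Lemma~\ref{le:regular}. So it attains a minimum, and $F\in U$ by \eqref{eq:grad}.

Now suppose only that $f_F$ is bounded below. For each $\varepsilon>0$, the function
$f_F(\xi)+\varepsilon\sqrt{1+\|\xi\|^2}$ attains a minimum, and there
$\|\nabla f_F\|\le\varepsilon$. By \eqref{eq:grad} and compactness of $X$, the
closure of $\T\cdot F$ contains a point $z\in Z$. Since $V_z$ is open and invariant,
$F\in V_z$.
\end{proof}

\begin{lemma}\label{le:unstable}
For $\tau\in S_n$, let $Y_\tau$ be the union of the cells $C(v,\tau)$ with $(v,\tau)$
unstable. Then $Y_\tau$ is Zariski closed, and $X\setminus U=\bigcup_\tau Y_\tau$.
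\end{lemma}

\begin{proof}
Let $F\in C(v,\tau)$, and let $\xi$ range over the chamber
$\fa_\tau=\{\xi_{\tau(1)}\le\dots\le\xi_{\tau(n)}\}$. For some $b\in B$, each $F_j$ is
spanned by the vectors $\tau be_{v^{-1}(i)}$ with $i\le j$. Since $b$ is upper
triangular, the set $I=\tau v^{-1}\{1,\dots,j\}$ has $p_I\neq0$, and it maximizes
$\xi_I$ among the $j$-element sets with this property. Up to a bounded error,
$f_F(\xi)$ is therefore
$$
\sum_{j\in J}c_j\sum_{i\le j}\xi_{\tau v^{-1}(i)}-\langle\mu,\xi\rangle
=\sum_{i=1}^n(\lambda_{v(i)}-\mu_{\tau(i)})\,\xi_{\tau(i)}
=\sum_{k=1}^{n-1}d_k(v,\tau)\,(\xi_{\tau(k+1)}-\xi_{\tau(k)}).
$$
Here we used that $\xi$, $\lambda$ and $\mu$ have sum zero. The differences on the
right take arbitrary nonnegative values, independently. Hence $F\in Y_\tau$ if and
only if $f_F$ is unbounded below on $\fa_\tau$.

If $F\notin Y_\tau$, then $V_F$ misses $Y_\tau$ by \eqref{eq:compare}, so $Y_\tau$ is
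closed. The chambers cover $\fa$, so the last claim follows from
Lemma~\ref{le:bounded}.
\end{proof}

\begin{lemma}\label{le:quotient}
The quotient $N=U/\T$ is a smooth complete variety (possibly empty), $U\to N$ is a
principal $\T$-bundle, and the natural map $Z/T\to N$ is a homeomorphism.
\end{lemma}

\begin{proof}
Let $z\in Z$. The ratios $p_I/p_{I'}$ with $|I|=|I'|$ and $p_I(z)p_{I'}(z)\ne0$ are
invertible functions on $V_z$. The torus $\T$ scales them by characters whose common
kernel is the stabilizer of $z$, which is trivial. These characters therefore
generate the character lattice, and suitable Laurent monomials in the ratios define
an equivariant morphism $\rho:V_z\to\T$. Thus $V_z\cong\T\times\rho^{-1}(1)$.
Finitely many $V_z$ cover $U$, and their quotients glue to a smooth scheme $N$ over
which $U$ is a principal bundle.

For $F\in U$, the function $f_F$ is a translate of some $f_z$ with $z\in Z$, plus a
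constant. By Lemma~\ref{le:regular} it has a unique critical point $\xi(F)$, which is
nondegenerate. By the implicit function theorem, $\xi(F)$ is continuous in $F$. So
$F\mapsto e^{\xi(F)}F$ is a continuous retraction $U\to Z$. It is $T$-equivariant and
constant on the orbits of $\exp(\fa)$, and hence induces a continuous inverse to
$Z/T\to N$. In particular $N$ is Hausdorff and compact in the classical topology,
which means that it is separated and complete \cite[Expos\'e XII, \S3]{SGA}.
\end{proof}

\section{Proof of Theorems \ref{th:generic}, \ref{th:grass} and \ref{th:integral}}

We first compute the Chow ring of $N$. An irreducible subvariety of a finite union of
closed sets lies in one of them, so the groups $A_*^\T(Y_\tau)$ together generate
$A_*^\T(\bigcup_\tau Y_\tau)$. By (A1), (A3) and Lemmas~\ref{le:unstable} and
\ref{le:quotient}, the sequence
$$
\bigoplus_{\tau\in S_n}A_*^\T(Y_\tau)\longrightarrow A_\T^*(X)
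\longrightarrow A^*(N)\longrightarrow 0
$$
is exact, and the second arrow is a ring homomorphism. By Lemma~\ref{le:cells}, its
kernel is generated by the classes $[\overline{C(v,\tau)}]$ with $(v,\tau)$ unstable.
We may take $v$ longest in $W_\lambda v$. Then \eqref{eq:borel} and
Lemma~\ref{le:schubert} show that $A^*(N)$ is the ring in Theorem~\ref{th:integral}.

Next we show that the cycle map $\operatorname{cl}:A^*(N)\to H^*(N;\Z)$ is an
isomorphism. Recall that it doubles degrees and respects products, pullbacks and
proper pushforwards \cite[Chapter 19]{Fu}. By (A1) and (A3), the restriction
$$
A^*_{\T\times\T}(X\times X)\longrightarrow A^*_{\T\times\T}(U\times U)=A^*(N\times N)
$$
is onto. By Lemma~\ref{le:cells}, the class of the diagonal $D\subset N\times N$ can
therefore be written as $[D]=\sum_i a_i\times b_i$ with $a_i,b_i\in A^*(N)$. Since $N$
is smooth and complete, the operator
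$\gamma\mapsto \mathrm{pr}_{1*}([D]\cdot\mathrm{pr}_2^*\gamma)$ is defined, and is the
identity, both on $A^*(N)$ and on $H^*(N;\Z)$. Thus, for $\alpha\in A^*(N)$ and
$\beta\in H^*(N;\Z)$,
$$
\alpha=\sum_i\Big(\int_N\operatorname{cl}(b_i)\operatorname{cl}(\alpha)\Big)a_i,
\qquad
\beta=\sum_i\Big(\int_N\operatorname{cl}(b_i)\,\beta\Big)\operatorname{cl}(a_i).
$$
The first formula shows that $\operatorname{cl}$ is injective, and the second that it
is surjective. Since $N$ is homeomorphic to $\cO_\lambda\red T(\mu)$, this proves
Theorem~\ref{th:integral}.

Finally, tensor with $\Q$ and add $h=\frac1n\sum_iu_i-u_n$ to each of the $2n$
variables. This substitution fixes $h$, so it is an automorphism of $\Q[x,u]$. It
commutes with permutations of the $x_i$ and fixes all differences of variables, so it
fixes each $\partial_v\Delta(x,u_\tau)$. It preserves the ideal of
$\Q[x,u]^{W_\lambda}$ generated by the $\sigma_i(x)-\sigma_i(u)$, because these are
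the coefficients of the polynomial $\prod(y+x_i)-\prod(y+u_i)$ in $y$, on which it
acts by $y\mapsto y+h$. It sends $u_n$ to $\frac1n\sum_iu_i$. So over $\Q$ we may
replace the relation $u_n$ by $\sum_iu_i$. The cases $W_\lambda=1$ and
$W_\lambda=S_m\times S_{n-m}$ are Theorems~\ref{th:generic} and \ref{th:grass}. \qed

\section{An Example}

Take $n=3$, $\lambda=(3,-1,-2)$ and $\mu=0$. A critical point of $\phi$ commutes with
a nonscalar diagonal matrix, so one of its diagonal entries is an eigenvalue. Hence
$0$ is a regular value. The pair $(v,\tau)$ is unstable exactly when $v(3)\ne1$, that
is, for $v=\mathrm{id},s_1,s_2,s_2s_1$. For $\tau=\mathrm{id}$ the relations are
\begin{align*}
\Delta&=(x_1-u_2)(x_1-u_3)(x_2-u_3), &
\partial_1\Delta&=(x_1-u_3)(x_2-u_3),\\
\partial_2\Delta&=(x_1-u_2)(x_1-u_3), &
\partial_2\partial_1\Delta&=x_1-u_3 .
\end{align*}
The last divides the others. Up to sign it is the class of the divisor
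$Y_{\mathrm{id}}=\{F_1\subset\langle e_1,e_2\rangle\}$. Letting $\tau$ vary gives
$x_1=u_1=u_2=u_3=0$, so Theorem~\ref{th:integral} yields
$$
H^*(\cO_\lambda\red T(0);\Z)\cong\Z[x_2,x_3]/(x_2+x_3,\ x_2x_3)\cong\Z[x_2]/(x_2^2).
$$
One can see this directly. The set $U$ consists of the flags whose line lies in no
coordinate plane. A unique element of $\T$ moves that line to
$\langle e_1+e_2+e_3\rangle$, and the planes containing it form $N=\mathbb P^1$.

\end{document}
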